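\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Pp}{\mathcal P}
\newcommand{\Oo}{\mathcal O}
\newcommand{\nf}{\operatorname{nf}}
\newcommand{\ext}[1]{\llbracket #1\rrbracket}
\renewcommand{\phi}{\varphi}
\newcommand{\topic}[1]{\medskip\noindent{\bf #1.\ }}

\title{Deciding Provenance Equivalence for First-Order Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On every finite universe, a first-order sentence has a provenance polynomial that records all
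ways of establishing it from literals. Two sentences can be exchanged in every commutative
semiring precisely when these polynomials always agree. This equivalence is known to be
decidable for existential queries, and Trakhtenbrot's Theorem suggests that universal
quantifiers should make it undecidable. We prove that they do not. Provenance equivalence is
decidable for all first-order sentences without equality, with arbitrary negation and
quantifier alternation. It is also decidable for a large class of sentences with equality,
including all $\forall^*\exists^*$ and all $\exists^*\forall^*$ sentences. The proof rests on a
computable normal form, built from connected sums and from products of irreducible polynomials.
Ax's theorem on exponentials shows that different normal forms have different values. We also
classify the $+$-positive semirings: equivalence over such a semiring is decidable, for these
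sentences, if and only if the semiring contains the natural numbers. The case of unrestricted
equality remains open.
\end{abstract}

\section{Introduction}

Provenance analysis explains the value of a query in terms of the atomic facts on which it rests.
In the semiring approach \cite{GKT07}, facts carry values from a commutative semiring,
alternatives are added, and facts that are needed together are multiplied. Gr\"adel and Tannen
\cite{GT17,GT20} extended this to first-order logic, by annotating negative as well as positive
literals and evaluating negation normal forms. On each finite universe, a sentence then has a
\emph{provenance polynomial}. It counts the Verifier's strategies in the model-checking game
according to their outcomes. Costs, confidence scores and multiplicities are obtained by
evaluating it.

Many classical laws fail in this semantics. For instance, $\phi\lor\phi$ differs from $\phi$, and
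disjunction does not distribute over conjunction. This raises a basic question, both for the logic
and for query optimisation: \emph{which sentences can be exchanged without changing their
provenance?}

For existential queries the answer is well understood. Conjunctive queries are equivalent under
bag semantics only if they are isomorphic \cite{CV93}. Decision procedures for unions and
inequalities were given in \cite{CNS07}, and for the provenance semirings in \cite{Green11}.
Recently, Badia, Noguera, Petreni, Portone and Tannen \cite{BNPPT26} have treated unions of
conjunctive queries with inequalities and negated atoms. None of these results admits a universal
quantifier. Restricted weighted logics on words can be handled by automata \cite{DG07}, but to our
knowledge no decision procedure has been available for alternating quantifiers on arbitrary finite
universes. There is good reason to be pessimistic. The degree of the provenance polynomial now
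grows with the universe, and in Boolean semantics the problem is undecidable by Trakhtenbrot's
Theorem \cite{Trakh50}.

Here we show that provenance equivalence is nevertheless decidable for the whole of first-order
logic without equality, and for sentences with equality that avoid one specific quantifier pattern
(Theorem~\ref{thm:main}). The proof combines three ideas.
\begin{itemize}
\item We give the elements of the universe real multiplicities. A universal quantifier then becomes
a product of real powers. By o-minimality, this does not change the valid identities.
\item Existential quantifiers are decomposed into connected components, and universal quantifiers
are distributed over irreducible factors. Alternating these two steps produces a normal form. The
factors may have negative coefficients, so the normal form leaves the semiring.
\item Powers of different irreducible factors are algebraically independent. We use this to recover
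a normal form from its values on large universes. Hence the normal form is a complete invariant,
as the isomorphism type is for conjunctive queries.
\end{itemize}
We then determine where decidability ends. Over a $+$-positive semiring, equivalence is decidable
exactly when the semiring contains $\N$, whereas containment is always undecidable
(Theorem~\ref{thm:dichotomy}). The relation between complementary literals matters as well.
Equivalence stays decidable if their values must add up to $1$. It is undecidable if their product
must be $0$, as for the dual-indeterminate polynomials of \cite{GT20}.

Two ingredients have well-known predecessors. Our sums form an algebra of partially labelled
hypergraphs, as in the theory of homomorphism counts \cite{Lovasz12}. Factoring into positive
irreducible polynomials and treating their powers as new indeterminates is an idea from Wilkie's
solution of Tarski's high school algebra problem \cite{Wilkie00}. The identity problem for
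exponential terms in finitely many numerical variables was solved by Richardson and Macintyre
\cite{Richardson69,Macintyre81}. In our setting the number of variables is unbounded, and sums and
products bind indices that are shared across all levels of nesting. The new work is a normal form
that is uniform in the universe, and the proof that it is faithful.

\section{Semiring interpretations and equivalence}

All semirings are commutative, with $0\neq1$. A semiring is \emph{$+$-positive} if $a+b=0$ implies
$a=b=0$. It \emph{contains $\N$} if $0,1,1+1,\dots$ are pairwise distinct.

Sentences are first-order, over a finite relational vocabulary $\tau$ that is part of the input.
They are in negation normal form, may use the constants $\top$ and $\bot$, and quantify no variable
twice. Universes are finite and non-empty. We use the semantics of \cite{GT20}.

\begin{definition}
A \emph{$K$-interpretation} $\pi$ on a universe $A$ assigns an arbitrary value in the semiring $K$
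to each literal $R\bar a$ and $\neg R\bar a$. Equalities, inequalities, $\top$ and $\bot$ get their
truth values $0$ or $1$. The value $\pi\ext\phi$ is obtained by reading $\lor,\exists$ as sums and
$\land,\forall$ as products. Sentences $\phi,\psi$ are \emph{$K$-equivalent} if
$\pi\ext\phi=\pi\ext\psi$ for all universes and all $K$-interpretations $\pi$.
\end{definition}

Let $X_A$ contain one indeterminate for each literal $R\bar a$ and each literal $\neg R\bar a$ on
$A$. Interpreting every literal by its own indeterminate gives the \emph{provenance polynomial}
$P_A(\phi)\in\N[X_A]$. We call $\phi$ and $\psi$ \emph{provenance equivalent} if
$P_A(\phi)=P_A(\psi)$ for all $A$. In the terms of \cite{GT20}, this says that on every universe,
and for every multiset of literals as outcomes, the Verifier has equally many strategies in the two
model-checking games.

\begin{proposition}\label{prop:universal}
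Provenance equivalent sentences are $K$-equivalent for every $K$. If $K$ contains $\N$, then the
converse holds as well.
\end{proposition}

\begin{proof}
The value $\pi\ext\phi$ is obtained by evaluating $P_A(\phi)$ at $\pi$. Different polynomials in
$\N[X_A]$ differ at some point with coordinates in $\N$.
\end{proof}

Provenance equivalence can hold for reasons that are not visible in the syntax.

\begin{example}\label{ex:wilkie}
We adapt an identity of Wilkie \cite{Wilkie00}. Let $\alpha_1,\dots,\alpha_4$ be quantifier-free
formulae, built from $\top$ and an atom $p=Rx$, with the values
\[ 1+p,\qquad 1+p+p^2,\qquad 1+p^3,\qquad 1+p^2+p^4 .\]
Put $F_{ij}:=\forall y(\forall x\,\alpha_i\lor\forall x\,\alpha_j)$ and
$G_{ij}:=\forall y\forall x\,\alpha_i\lor\forall y\forall x\,\alpha_j$, with bound variables
renamed apart. Then $F_{12}\land G_{34}$ and $F_{34}\land G_{12}$ are provenance equivalent. The
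reason is that the values of $\alpha_3,\alpha_4$ arise from those of $\alpha_1,\alpha_2$ by
multiplication with $1-p+p^2$, a polynomial that is not the value of any formula.
\end{example}

\topic{Equality}
Two variables of a sentence are \emph{linked} if they are connected by a chain of equalities and
inequalities that occur in it.

\begin{definition}
A sentence is \emph{tame} if the following holds for each of its quantifiers $\forall y$. If the
nearest quantifier above $\forall y$ is existential, then $y$ is not linked to any variable that is
quantified above it.
\end{definition}

Every sentence without equality is tame. So is every $\forall^*\exists^*$ sentence with equality.
This covers unions of conjunctive queries with inequalities and negated atoms, as well as tuple-
and equality-generating dependencies. Tame sentences are closed under $\land$ and $\lor$. The
sentence $\exists x\forall y(x=y\lor\neg Ry)$ is not tame.

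An interpretation in $(\R_{\geq0},+,\cdot)$ is \emph{stochastic} if
$\pi(R\bar a)+\pi(\neg R\bar a)=1$ for all atoms. We can now state the main result.

\begin{theorem}\label{thm:main}
Given two sentences, each of which is tame or is a prenex $\exists^*\forall^*$ sentence, one can
decide
\begin{enumerate}
\item whether they are provenance equivalent, and
\item whether they have the same value under all stochastic interpretations.
\end{enumerate}
\end{theorem}

The proof occupies the next four sections.

\section{Sums and products over weighted universes}

Fix an integer $q\geq1$ that bounds the number of quantifiers in each of the two sentences.
Universes with at most $q$ elements can be checked directly, so we concentrate on larger ones. We
regard each $\neg R$ as a new relation symbol $\bar R$. Then $X_A$ is simply the set of atoms on
$A$.

\begin{definition}
\emph{Terms} $t$ and their \emph{uniform values} $t^\circ:(q,\infty)\to\R$ are defined together. We
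call $t$ \emph{positive} if $t^\circ(n)>0$ for all real $n>q$.
\begin{itemize}
\item Every atom $R\bar x$ is a term, with uniform value $\frac12$. Variables may repeat in
$\bar x$. Every integer is a term, with constant uniform value.
\item If $s,t$ are terms, then so are $s+t$ and $s\cdot t$, with the obvious uniform values, and
$\sum_x t$, with uniform value $n\,t^\circ(n)$.
\item If $t$ is positive, then $t^{-1}$ and $\prod_x t$ are terms, with uniform values
$t^\circ(n)^{-1}$ and $t^\circ(n)^n$.
\end{itemize}
A term is \emph{tame} if, whenever an inversion lies in the scope of a $\sum$, there is a $\prod$
between the two.
\end{definition}

Terms do not contain equality. Uniform values are continuous, and they are not affected by
substituting variables for variables. At the integer $q+1$ they are rational numbers that we can
compute.

\topic{Weighted values}
For a universe $A$, regard $X=X_A$ as a tuple of real variables, and add a real variable $\mu_a$,
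the \emph{weight}, for each $a\in A$. Consider the convex set
\[ H_A:=\Bigl\{(X,\mu): X=(\tfrac12,\dots,\tfrac12),\ \text{all }\mu_a>0,\ \textstyle\sum_a\mu_a>q\Bigr\}.\]
Let $\Oo_A$ be the ring of germs of real-analytic functions along $H_A$. Since $H_A$ is connected,
$\Oo_A$ is an integral domain. A germ is \emph{positive} if it is positive on $H_A$.

Given an assignment $\rho$ of elements of $A$ to the free variables of $t$, we define the
\emph{value} $t_A(\rho)\in\Oo_A$. Atoms are mapped to the corresponding variables in $X$, the
arithmetic operations have their usual meaning, and
\[ \bigl(\textstyle\sum_x t\bigr)_A(\rho):=\displaystyle\sum_{a\in A}\mu_a\,t_A(\rho[x\mapsto a]),\qquad
   \bigl(\textstyle\prod_x t\bigr)_A(\rho):=\displaystyle\prod_{a\in A} t_A(\rho[x\mapsto a])^{\mu_a}.\]
By induction, the restriction of $t_A(\rho)$ to $H_A$ is $t^\circ(\sum_a\mu_a)$. So all inverses
and powers are defined. If $|A|>q$, we can set all weights to $1$. This gives the \emph{plain
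value} of $t$, a rational function of $X$ that is regular at $(\frac12,\dots,\frac12)$.

\begin{lemma}\label{lem:translate}
From a sentence $\phi$ with at most $q$ quantifiers one can compute a closed term $t_\phi$ whose
plain value is $P_A(\phi)$ whenever $|A|>q$. If $\phi$ is tame, then so is $t_\phi$.
\end{lemma}

\begin{proof}
For a set $V$ of variables, call an assignment on $V$ \emph{proper} if it gives different values to
different variables that are linked in $\phi$. We translate a formula $\chi$ with free variables in
$V$ into a term $T(\chi,V)$, maintaining two properties.
\begin{itemize}
\item[(i)] For $|A|>q$ and proper $\rho$, the plain value of $T(\chi,V)$ under $\rho$ is
$P_A(\chi(\rho))$.
\item[(ii)] The term $T(\chi,V)$ is either positive or \emph{null}, which means that its uniform
value is identically $0$.
\end{itemize}
Evaluation at $n=q+1$ tells us which alternative of (ii) holds.

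Relational literals become atoms, $\top,\bot$ become $1,0$, and $\lor,\land$ become $+,\cdot$. An
equality $x=y$ becomes $1$ if $x$ and $y$ are the same variable, and $0$ otherwise. Inequalities
are treated dually.

For a formula $Qx\,\chi$, let $x_1,\dots,x_k$ be the variables in $V$ that are linked to $x$, so
$k<q$. Put $s:=T(\chi,V\cup\{x\})$ and $s_i:=T(\chi[x/x_i],V)$. Let $s_i'$ be the term $s$ with $x$
replaced by $x_i$. Define
\begin{align*}
T(\exists x\,\chi,V)&:=\textstyle\sum_x s+(s_1-s_1')+\dots+(s_k-s_k'),\\
T(\forall x\,\chi,V)&:=\begin{cases}
 \bigl(\prod_x s\bigr)\cdot s_1(s_1')^{-1}\cdots s_k(s_k')^{-1}&\text{if $s$ is positive,}\\
 0&\text{if $s$ is null.}\end{cases}
\end{align*}
The uniform value of the first term is $(n-k)s^\circ+s_1^\circ+\dots+s_k^\circ$. For positive $s$,
that of the second is $(s^\circ)^{n-k}s_1^\circ\cdots s_k^\circ$. This gives (ii).

For (i), note that the elements $\rho(x_1),\dots,\rho(x_k)$ are distinct. At every other element,
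the extended assignment is proper, and $s$ has the correct value. At $\rho(x_i)$, the term $s$
contributes $s_i'$, and we replace this by the correct value $s_i$. It remains to justify the case
of a null term $s$. Choose $a\in A$ different from all $\rho(x_i)$. The polynomial
$P_A(\chi(\rho[x\mapsto a]))$ has non-negative coefficients and vanishes at
$(\frac12,\dots,\frac12)$. It is therefore zero, and so is the product over all $a$.

Put $t_\phi:=T(\phi,\varnothing)$. Inversions arise only from universal quantifiers. If $\phi$ is
tame, every universal quantifier directly below an existential one has $k=0$, so its translation is
$0$ or has the form $\prod_x s$. Hence $t_\phi$ is tame.
\end{proof}

Next we show that real weights do not change the valid identities. We use Wilkie's theorem
\cite{Wilkie96} that every subset of $\R$ definable with parameters in $(\R,+,\cdot,<,\exp)$ is a
finite union of points and intervals.

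\begin{lemma}\label{lem:weights}
A closed term $t$ has plain value $0$ on all universes with more than $q$ elements if, and only if,
$t_A=0$ in $\Oo_A$ for all $A$.
\end{lemma}

\begin{proof}
Setting all weights to $1$ gives one direction. For the other, fix $A$ and integer weights
$\mu_a>q$. Replace each $a\in A$ by $\mu_a$ copies, and give each atom on the new universe the
value of its projection to $A$. Since terms do not contain equality, the resulting plain value of
$t$ is $t_A(X,\mu)$. So $t_A(X,\mu)=0$ for all $X$ near $(\frac12,\dots,\frac12)$.

Let $g(\mu)$ be any iterated partial derivative of $t_A$ with respect to $X$, evaluated at
$X=(\frac12,\dots,\frac12)$. It is analytic, it is definable in $(\R,+,\cdot,<,\exp)$, and it
vanishes at all integer points of $(q,\infty)^A$. A definable analytic function on $(q,\infty)$
with infinitely many zeros vanishes on an interval, and hence everywhere. Applying this to one
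coordinate after the other, we get $g=0$ on $(q,\infty)^A$. By analyticity, $g=0$ for all weights
allowed in $H_A$. As this holds for every derivative, $t_A=0$.
\end{proof}

\section{A normal form for provenance}

We construct rings $\Pp_0\subseteq\Pp_1\subseteq\cdots$ of formal expressions over an infinite
supply of variables. Every expression can be read as a term, so it has a uniform value and values
on weighted universes. Free variables are defined as usual, and expressions that differ only by a
renaming of bound variables are identified.

\begin{definition}\label{def:ring}
There are no \emph{product factors} of rank $0$. Suppose that those of rank at most $d$ are given.
\begin{itemize}
\item A \emph{monomial} is a finite commutative product of atoms, with exponents in $\N$, and of
product factors of rank at most $d$, with exponents in $\Z$.
\item A \emph{diagram} is an expression $\sum_U m$, where $U$ is a finite set of variables and $m$
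is a monomial. The variables in $U$ need not occur in $m$. For $U=\varnothing$, the diagram is just
$m$.
\item The ring $\Pp_d$ is the free $\Z$-module on the diagrams. Multiplication is given by
$(\sum_Um)(\sum_{U'}m')=\sum_{U\cup U'}mm'$, after the bound variables have been renamed apart.
\end{itemize}
A diagram $\sum_U m$ is \emph{connected} if $U\neq\varnothing$, every factor of $m$ has a free
variable in $U$, and $U$ is connected under the relation of being free in a common factor of $m$.
Passing to connected components writes each diagram, in a unique way, as a product of a monomial
and of connected diagrams. Hence $\Pp_d$ is obtained from the polynomial ring
\[ \Z[\,\text{atoms},\ \text{connected diagrams},\ \text{product factors}\,] \]
by inverting the product factors.
\begin{itemize}
\item A \emph{prime} of $\Pp_d$ is an irreducible element of this polynomial ring that is positive
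and is not a product factor. In particular, prime numbers are primes.
\item The product factors of rank at most $d+1$ are the expressions $\prod_U p$, where $U$ is a
non-empty finite set of variables and $p$ is a prime of $\Pp_d$. Again, the variables in $U$ need
not occur in $p$.
\end{itemize}
We put $\Pp:=\bigcup_d\Pp_d$.
\end{definition}

Passing from $\Pp_d$ to $\Pp_{d+1}$ only adds indeterminates, so primes remain primes. Equality in
$\Pp$ is decidable, by recursively trying all bijections between sets of bound variables. For every
universe and every assignment, injective or not, taking values is a ring homomorphism
$\Pp\to\Oo_A$.

\begin{lemma}\label{lem:factor}
Every positive $f\in\Pp$ is, in a unique way, a product of primes and of integer powers of product
factors. This decomposition is computable.
\end{lemma}

\begin{proof}
Clear the denominators and factor the resulting polynomial over $\Z$, which can be done
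effectively. The uniform value of an irreducible factor is continuous, and it has no zero on
$(q,\infty)$ because $f^\circ$ has none. It therefore has constant sign, which we find at $n=q+1$.
Choose the signs so that all factors are positive.
\end{proof}

We can now carry out both quantifiers inside $\Pp$. The operator $\sum_x$ is linear, and it maps
$\sum_Um$ to $\sum_{U\cup\{x\}}m$, where we first rename so that $x\notin U$. The operator
$\prod_x$ is defined on positive elements, and it is multiplicative. By Lemma~\ref{lem:factor} it
is determined by
\[ p\longmapsto\textstyle\prod_{\{x\}}p\quad\text{for primes }p,\qquad\qquad
   \prod_Up\longmapsto\prod_{U\cup\{x\}}p\quad\text{where }x\notin U .\]
Its result is always a unit of $\Pp$. Both operators agree with the definition of values. For
$\prod_x$ this holds because all factors involved are positive.

\begin{proposition}\label{prop:nf}
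From a tame term $t$ one can compute a quotient $\nf(t)=f/g$ of elements of $\Pp$, with $g$
positive, that has the same values as $t$. If every inversion in $t$ lies in the scope of a
$\prod$, then $\nf(t)\in\Pp$.
\end{proposition}

\begin{proof}
We use induction on $t$. Atoms, integers, addition and multiplication are clear. If $t$ is positive
and $\nf(t)=f/g$, then $f$ is positive too. We put $\nf(t^{-1}):=g/f$ and
$\nf(\prod_xt):=(\prod_xf)(\prod_xg)^{-1}$, and the latter belongs to $\Pp$. If $\sum_xt$ is tame,
then every inversion in $t$ lies in the scope of a $\prod$ within $t$. So $\nf(t)\in\Pp$, and we
put $\nf(\sum_xt):=\sum_x\nf(t)$.
\end{proof}

For a tame sentence we write $\nf(\phi):=\nf(t_\phi)$. This is an element of $\Pp$, since the
outermost universal quantifiers also have $k=0$ in the proof of Lemma~\ref{lem:translate}.

\begin{example}
The normal form of a union of conjunctive queries without equality is the sum of its disjuncts,
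each taken up to isomorphism. The normal form of $\forall x\forall y(x=y\lor Exy)$ is
\[ \textstyle\bigl(\prod_{\{x,y\}}Exy\bigr)\bigl(\prod_{\{x\}}(1+Exx)\bigr)\bigl(\prod_{\{x\}}Exx\bigr)^{-1}.\]
In Example~\ref{ex:wilkie}, write $a=1+p$ and $b=1+p+p^2$. Both sentences have the normal form
\[ \textstyle\Bigl(\prod_{\{y\}}\bigl(\prod_{\{x\}}a+\prod_{\{x\}}b\bigr)\Bigr)\cdot
 \Bigl(\prod_{\{x,y\}}(1-p+p^2)\Bigr)\cdot\Bigl(\prod_{\{x,y\}}a+\prod_{\{x,y\}}b\Bigr).\]
\end{example}

\section{Independence of powers}

To prove that normal forms are faithful, we first describe their values on one fixed universe $A$.
We need the following result of Ax \cite[Theorem~3]{Ax71}.

\begin{theorem}[Ax]
Let $F$ be a field of characteristic $0$, and let $\Delta$ be a set of derivations of $F$ with
common kernel $C$. Let $y_1,\dots,y_s,w_1,\dots,w_s$ be non-zero elements of $F$ with
$Dy_i=Dw_i/w_i$ for all $i$ and all $D\in\Delta$. Suppose that no non-trivial product of integer
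powers of the $w_i$ lies in $C$, or that the $y_i$ are linearly independent over $\Q$ modulo $C$.
Then
\[ \operatorname{trdeg}_C C(y_1,\dots,y_s,w_1,\dots,w_s)\ \geq\ s+\operatorname{rank}(Dy_i)_{D,i}.\]
\end{theorem}

We apply it to the fraction field of $\Oo_A$, with the partial derivatives for $X$ and $\mu$ as
derivations. Then $C=\R$.

\topic{Bases and powers}
We define families $Z_0\subseteq Z_1\subseteq\cdots$ in $\Oo_A$, starting with $Z_0=\varnothing$.
Suppose that $X,\mu,Z_d$ are algebraically independent over $\R$, so that $\Z[X,\mu,Z_d]$ is a
polynomial ring. A \emph{base} of level $d$ is a positive irreducible element of this ring that
does not belong to $Z_d$. The prime numbers, the variables in $X$ and the weights are examples.
Let $Z_{d+1}$ be the family of all \emph{powers}
\[ z_{u,\gamma}:=\exp(\gamma\log u),\]
where $u$ is a base of level $d$ and $\gamma$ is a non-constant monomial in the weights. A base of
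level $d-1$ is also a base of level $d$, so $Z_d\subseteq Z_{d+1}$. The next lemma allows the
construction to continue.

\begin{lemma}\label{lem:independent}
The family $X,\mu,Z_{d+1}$ is algebraically independent over $\R$.
\end{lemma}

\begin{proof}
Take a finite subfamily $W$ of $Z_{d+1}$ and a finite set $\mathcal U$ of bases of level $d$.
Enlarge them so that $\mathcal U$ contains $X$, $\mu$ and the base of each member of $W$, and so
that $W$ contains every power that occurs in a member of $\mathcal U$. This process ends, since the
powers occurring in a base come from bases of lower level. Let $\mathcal U'$ be the set of
non-constant members of $\mathcal U$, and let $r=|X|+|A|$.

For $W'\subseteq W$, consider the functions $y_i$ given by
\begin{equation}\label{eq:family}
 \log u\quad(u\in\mathcal U'),\qquad\qquad \gamma\log u\quad(z_{u,\gamma}\in W'),
\end{equation}
and put $w_i=\exp y_i$. Their number is $s=|\mathcal U'|+|W'|$. Their Jacobian has rank $r$,
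because the logarithms of all variables are among them. If $W'\supseteq W\cap Z_d$, then all $y_i$
and $w_i$ lie in the field generated over $\R$ by the $r+s$ elements
\begin{equation}\label{eq:generators}
 X,\qquad \mu,\qquad \log u\ \ (u\in\mathcal U'),\qquad W'.
\end{equation}
So whenever Ax's theorem applies to \eqref{eq:family}, the elements \eqref{eq:generators} are
algebraically independent over $\R$.

First let $W'=W\cap Z_d$. The $w_i$ are then pairwise non-associated, non-constant irreducible
elements of $\Z[X,\mu,Z_d]$. If a product of integer powers of them is a real constant, then
comparing coefficients shows that this constant is rational. By unique factorisation, all exponents
are zero. So Ax's theorem applies. In particular, the functions $\log u$ for $u\in\mathcal U'$ are
algebraically independent over $\R(\mu)$.

Now let $W'=W$. A rational linear combination of \eqref{eq:family} has the form
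$\sum_{u\in\mathcal U}\lambda_u\log u$ with $\lambda_u\in\Q[\mu]$, and $\lambda_u$ has no constant
term if $u$ is a prime number. Suppose that this combination is constant. By the previous
paragraph, $\lambda_u=0$ for all $u\in\mathcal U'$. The remaining $\lambda_u$ vanish as well, as we
see by comparing coefficients in $\mu$, since the logarithms of the prime numbers are linearly
independent over $\Q$. Thus Ax's theorem applies again, and $X,\mu,W$ are algebraically
independent.
\end{proof}

Let $Z=\bigcup_dZ_d$ and $B_A:=\Z[X,\mu,Z^{\pm1}]$. As in Lemma~\ref{lem:factor}, every positive
$f\in B_A$ is uniquely a product of bases and of a Laurent monomial in $Z$. We write $v_u(f)$ for
the exponent of the base $u$ in this product.

For a map $\beta:U\to A$, put $\mu^\beta:=\prod_{x\in U}\mu_{\beta(x)}$. In the next lemma we fix
an assignment of the free variables, and omit it from the notation.

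\begin{lemma}\label{lem:exponents}
All values of elements of $\Pp$ lie in $B_A$. The value of a product factor $\prod_Up$ is a Laurent
monomial in $Z$. In it, the exponent of $z_{u,\gamma}$ is $0$ if $\deg\gamma<|U|$, and it is
\[ \sum_{\beta:U\to A,\ \mu^\beta=\gamma}v_u\bigl(p_A(\beta)\bigr)\qquad\text{if }\deg\gamma=|U|.\]
\end{lemma}

\begin{proof}
We use induction on the rank. The value of $\prod_Up$ is
$\prod_{\beta:U\to A}p_A(\beta)^{\mu^\beta}$. Each $p_A(\beta)$ is a positive element of $B_A$, so
we can factor it. Raising to the power $\mu^\beta$ turns a base $u$ into $z_{u,\mu^\beta}$, whose
index has degree $|U|$. It turns $z_{u,\gamma}$ into $z_{u,\gamma\mu^\beta}$, whose index has
larger degree. This proves the claim on product factors. Finally, the value of a diagram $\sum_Um$
is $\sum_\beta\mu^\beta m_A(\beta)\in B_A$.
\end{proof}

In particular, the value of a monomial of $\Pp$ is a monomial in $X$ and $Z^{\pm1}$. Its $X$-part
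comes from the atoms alone, and it has no factor from $\mu$.

\section{Faithfulness and the decision procedure}

It is now convenient to take finite sets of variables as universes. If $A$ contains the free
variables of $f\in\Pp$, then $f_A$ denotes the value under the identity assignment. A statement
holds for \emph{almost all} $A$ if it holds for all $A$ that contain some fixed finite set. For
$U\subseteq A$, let $\mu^U:=\prod_{x\in U}\mu_x$. If $\beta$ is a bijection from a set of variables
to a set of fresh variables, then $f[\beta]$ denotes the result of the corresponding renaming.

\begin{theorem}\label{thm:faithful}
If $f\in\Pp$ is non-zero, then $f_A\neq0$ for almost all $A$.
\end{theorem}

\begin{proof}
We prove two statements by induction on $d$.
\begin{itemize}
\item[$(M_d)$] If $m,m'$ are different monomials of $\Pp_d$, then $m_A\neq m'_A$ for almost all
$A$.
\item[$(F_d)$] Let the diagram $\sum_Um$ occur in $f\in\Pp_d$, with $U$ disjoint from the free
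variables of $f$. Then, for almost all $A$, the monomial $\mu^Um_A$ has a non-zero coefficient in
$f_A\in B_A$.
\end{itemize}
The theorem follows from $(F_d)$. The statement $(M_0)$ holds because, under the identity
assignment, different atoms are mapped to different variables in $X$.

\topic{From $(M_d)$ to $(F_d)$}
Write $f=\sum_ic_i\sum_{U_i}m_i$, with pairwise different diagrams and non-zero $c_i$. A map
$\beta:U_i\to A$ satisfies $\mu^\beta=\mu^U$ exactly when it is a bijection onto $U$. By
Lemmata~\ref{lem:independent} and~\ref{lem:exponents}, the coefficient of $\mu^U$ in $f_A$ is
therefore
\[ \sum_i c_i\sum_{\beta:U_i\to U\text{ bijective}}(m_i[\beta])_A .\]
Only finitely many monomials $m_i[\beta]$ appear here, and they do not depend on $A$. By $(M_d)$,
different ones have different values for almost all $A$. Moreover, $m_i[\beta]=m$ is possible only
for the index $i$ of the diagram $\sum_Um$, and for this $i$ it holds for at least one $\beta$. So
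the coefficient of $\mu^Um_A$ is a positive multiple of $c_i$.

\topic{From $(F_d)$ to $(M_{d+1})$}
If $m$ and $m'$ differ only in their atoms, we argue as for $(M_0)$. Otherwise, the product factors
in $m/m'$ form a non-empty product
\[ \textstyle\bigl(\prod_{U_1}p_1\bigr)^{e_1}\cdots\bigl(\prod_{U_l}p_l\bigr)^{e_l} \]
of pairwise different factors, with $e_i\neq0$ and with primes $p_i$ of $\Pp_d$. Let $k$ be the
least of the sizes $|U_i|$, and let $C$ be a set of $k$ fresh variables. Consider
\[ \frac ND:=\prod_{i:\,|U_i|=k}\ \ \prod_{\beta:U_i\to C\text{ bijective}}p_i[\beta]^{\,e_i},\]
where $N\in\Pp_d$ collects the primes with $e_i>0$, and $D\in\Pp_d$ those with $e_i<0$. An equality
$p_i[\beta]=p_j[\beta']$ implies $\prod_{U_i}p_i=\prod_{U_j}p_j$, and hence $i=j$. So $N$ and $D$
have no prime in common, and they are not both $1$. By unique factorisation,
\begin{equation}\label{eq:notunit}
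 N\neq\varepsilon D\qquad\text{for every unit $\varepsilon$ of }\Pp_d .
\end{equation}
By Lemma~\ref{lem:exponents} and the minimality of $k$, the exponent of $z_{u,\mu^C}$ in
$m_A/m'_A$ is $v_u(N_A)-v_u(D_A)$. It is therefore enough to show that, for almost all $A$, the
quotient $N_A/D_A$ is not a Laurent monomial in $Z$.

Choose a diagram $\sum_Um_1$ that occurs in $N$, with $U$ fresh. Form all quotients
$m_1/m_2[\beta]$, where $\sum_{U'}m_2$ occurs in $D$ and $\beta:U'\to U$ is a bijection. Let
$\mathcal E$ be the set of those quotients in which all atoms cancel. This is a finite set of units
of $\Pp_d$, and it does not depend on $A$. By $(F_d)$ and \eqref{eq:notunit}, almost all $A$ have
the following two properties:
\begin{itemize}
\item[(a)] $\mu^U(m_1)_A$ occurs in $N_A$;
\item[(b)] $N_A\neq\varepsilon_AD_A$ for all $\varepsilon\in\mathcal E$.
\end{itemize}
Fix such an $A$, and suppose that $N_A=wD_A$ for a Laurent monomial $w$ in $Z$. By (a), the
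monomial $w^{-1}\mu^U(m_1)_A$ occurs in $D_A$. Its $\mu$-part is $\mu^U$, so it equals
$\mu^U(m_2[\beta])_A$ for one of the pairs $m_2,\beta$ above. Since $w$ contains no variable from
$X$, the atoms of $m_1$ and $m_2[\beta]$ agree. Hence $w=\varepsilon_A$ for some
$\varepsilon\in\mathcal E$, which contradicts (b).
\end{proof}

We obtain the promised complete invariant.

\begin{theorem}\label{thm:normalform}
Let $\phi,\psi$ be tame sentences with at most $q$ quantifiers each. Then $P_A(\phi)=P_A(\psi)$ for
all $A$ with $|A|>q$ if, and only if, $\nf(\phi)=\nf(\psi)$.
\end{theorem}

\begin{proof}
By Lemmata~\ref{lem:translate} and~\ref{lem:weights}, the first condition says that
$(t_\phi-t_\psi)_A=0$ for all $A$. By Proposition~\ref{prop:nf}, this is the value of
$\nf(\phi)-\nf(\psi)$. Now apply Theorem~\ref{thm:faithful}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) For the sizes $|A|=1,\dots,q$, we compute and compare the provenance polynomials. If both
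sentences are tame, Theorem~\ref{thm:normalform} settles all other sizes.

To include $\exists^*\forall^*$ sentences, call a quotient \emph{flat} if its numerator and
denominator are $\Z$-linear combinations of monomials of $\Pp$, and its denominator is positive.
The values of a flat quotient lie in $\Q(X,Z)$. For an $\exists^*\forall^*$ sentence, the
construction in Lemma~\ref{lem:translate} yields, after distributing sums, a $\Z$-linear
combination of terms $\sum_{x_1}\cdots\sum_{x_k}s$ in which $s$ contains no $\sum$. Such an $s$ is
tame, and $\nf(s)$ is flat. The normal form of a tame sentence is also a combination of this kind.
Collect the summands with the same $k$, and sum over all permutations of $x_1,\dots,x_k$. In this
way we compute finitely many flat quotients $f_k$, symmetric in $x_1,\dots,x_k$, such that
\[ (t_\phi-t_\psi)_A=\sum_k\frac1{k!}\sum_{\beta:\{x_1,\dots,x_k\}\to A}\mu^\beta\,(f_k)_A(\beta)\]
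for all $A$. If all $f_k$ are zero, then so is this value. Suppose that $f_k\neq0$. By
Lemma~\ref{lem:independent}, the right side is a polynomial in $\mu$ over $\Q(X,Z)$. Its
coefficient at $\mu_{x_1}\cdots\mu_{x_k}$ is $(f_k)_A$, which is non-zero for almost all $A$ by
Theorem~\ref{thm:faithful}. By Lemmata~\ref{lem:translate} and~\ref{lem:weights}, it thus suffices
to test whether all $f_k$ are zero.

(2) Two sentences agree under all stochastic interpretations on $A$ if, and only if, their
provenance polynomials become equal when each $\bar R\bar a$ is replaced by $1-R\bar a$. Make the
same replacement in $t_\phi$ and $t_\psi$. Since $1-\frac12=\frac12$, no uniform value changes. So
we again obtain terms, of the same shape, and their plain values are the modified polynomials. From
Lemma~\ref{lem:weights} onwards, nothing depended on the vocabulary. The procedure of (1) therefore
applies.
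\end{proof}

\section{Beyond decidability: idempotence, containment and dual indeterminates}

The results so far depend on the fact that the semiring can count. We now show that this is
necessary, for all semirings that meet the standing assumption of $+$-positivity in \cite{GT20}. We
say that $\phi$ is \emph{$K$-contained} in $\psi$ if for every $K$-interpretation $\pi$ there is a
$c\in K$ with $\pi\ext\phi+c=\pi\ext\psi$.

\begin{theorem}\label{thm:dichotomy}
Let $K$ be a $+$-positive semiring.
\begin{enumerate}
\item If $K$ contains $\N$, then $K$-equivalence is decidable for the sentences of
Theorem~\ref{thm:main}. Otherwise it is undecidable, already for sentences without equality.
\item $K$-containment is undecidable for sentences without equality.
\end{enumerate}
\end{theorem}

\begin{proof}
The decidable case follows from Theorem~\ref{thm:main} and Proposition~\ref{prop:universal}. For
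the other claims we reduce from finite satisfiability. By Trakhtenbrot's Theorem \cite{Trakh50}
this is undecidable for relational sentences, and it remains so without equality, since equality
can be replaced by an axiomatised congruence.

Given such a sentence $\vartheta$, let $\chi$ be the negation normal form of $\neg\vartheta$. Let
$k,r\geq1$ bound the numbers of occurrences of literals and of quantifiers in $\chi$. On a universe
of size $n$, every monomial of $P_A(\chi)$ has degree at most $e:=kn^r$. For a formula $\alpha$,
put $\alpha^*:=\forall z_1\cdots\forall z_r(\alpha\land\dots\land\alpha)$, with fresh variables and
$k$ conjuncts. Its value is the $e$-th power of the value of $\alpha$. Define
\[ \delta:=\bigwedge_{R\in\tau}\forall\bar x\,\bigl((R\bar x)^*\lor(\neg R\bar x)^*\bigr),\qquad
   \psi:=\chi\land\bigwedge_{R\in\tau}\forall\bar x\,(R\bar x\lor\neg R\bar x\lor\top)^* .\]
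The polynomial $P_A(\delta)$ has one monomial $m_{\mathfrak A}$, with coefficient $1$, for each
structure $\mathfrak A$ on $A$. It is the product of the $e$-th powers of the literals that are
true in $\mathfrak A$.

Suppose that $\vartheta$ has no finite model. Then each $\mathfrak A$ satisfies $\chi$, so
$P_A(\chi)$ has a monomial that consists of literals true in $\mathfrak A$. By the degree bound,
this monomial divides $m_{\mathfrak A}$. The quotient occurs in the provenance polynomial of the
second conjunct of $\psi$. Hence every monomial of $P_A(\delta)$ occurs in $P_A(\psi)$, and
$\delta$ is $K$-contained in $\psi$.

Suppose instead that $\vartheta$ has a finite model. Its truth values define a $K$-interpretation
with $\pi\ext\delta=1$ and $\pi\ext\psi=0$. By $+$-positivity, containment fails. This proves (2).

Finally, if $K$ does not contain $\N$, then $i=i+j$ holds in $K$ for some $i\geq0$ and $j\geq1$.
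Let $\ell\geq i$ be a positive multiple of $j$. All positive multiples of $\ell$ have the same
value in $K$, and this value is not $0$, by $+$-positivity. Let $\eta$ be the disjunction of $\ell$
copies of $\top$. By the two cases above, $\eta\land(\delta\lor\psi)$ and $\eta\land\psi$ are
$K$-equivalent if, and only if, $\vartheta$ has no finite model.
\end{proof}

Thus equivalence is decidable over $\N$, $\N^\infty$, $\R_{\geq0}$, $\N[X]$ and
$\N^\infty\llbracket X\rrbracket$. It is undecidable over the Boolean, tropical, Viterbi and
min-max semirings, and over the idempotent provenance semirings, even $\mathbb B[X]$. For $K=\N$,
part (2) is already known for unions of conjunctive queries \cite{IR95}. For $K=\N[X]$, containment
of such unions is decidable \cite{Green11}, so universal quantifiers are essential there.

\topic{Dual indeterminates}
The semiring $\N[X,\bar X]$ of \cite{GT20} imposes the equations $p\cdot\bar p=0$ on the tokens of
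complementary literals. This deletes from $P_A(\vartheta)$ all monomials with contradictory
literals. Some monomial survives exactly when $\vartheta$ has a model on $A$, as observed in
\cite{GT17}. So $\vartheta$ and $\bot$ have the same dual-indeterminate provenance on all universes
if, and only if, $\vartheta$ has no finite model, and this is undecidable.
Theorem~\ref{thm:main} locates the source of this undecidability. It comes neither from quantifier
alternation nor from negative literals as such, and it disappears if $p\cdot\bar p=0$ is dropped or
replaced by $p+\bar p=1$. Since quotients preserve identities, our normal form also gives a sound
test for dual-indeterminate equivalence.

\section{Outlook}

We have shown that the provenance of a first-order sentence without equality, on all sufficiently
large universes, is captured by one finite and computable object. The same holds for all tame
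sentences. Equivalence in all commutative semirings is therefore decidable for these sentences,
although Boolean equivalence is not.

We have not settled the problem for unrestricted equality. The first prefix that is not covered is
$\exists\forall\exists$, with the universal variable linked to the outer one.
Lemmata~\ref{lem:translate}, \ref{lem:weights} and~\ref{lem:independent} still apply there. But the
translation then sums over denominators that depend on the weights, and the comparison of
coefficients in Theorem~\ref{thm:faithful} breaks down. An extension seems to require a theory of
partial fractions that is uniform in the universe.

Two further questions arise. The first is the precise complexity of provenance equivalence, which
we have not analysed. The second is whether dual-indeterminate equivalence is decidable for logics
whose finite satisfiability problem is decidable, such as the guarded and the two-variable
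fragment.

\end{document}
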